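\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{stats*}{Statements}
\theoremstyle{definition}
\newtheorem*{defA*}{Condition A}
\newtheorem*{defB*}{Condition B}
\newtheorem*{defC*}{Condition C}
\newtheorem*{defD*}{Condition D}
\newtheorem*{defS*}{Scattering data}
\newtheorem*{nots*}{Notations}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ord}{\mathrm{O}}
\newcommand{\ol}{\overline}
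\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{\Large\textbf{A complete description of the scattering data\\
for the mKdV equation on the half-line}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the set of scattering data of smooth solutions of the modified
Korteweg--de Vries (mKdV) equation in a half-strip and in the quarter plane.
Nothing is assumed about eigenvalues or spectral singularities. The nonlinearity
and the dispersion may have either sign, and the decay of the initial and boundary
functions ranges from integrability to the Schwartz class. In the focusing case
the analytic properties, the determinant relations and the global relation are
characteristic. In the defocusing case an inequality for a Hankel operator has to
be added. It cannot be omitted, nor replaced by a condition on the modulus of the
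spectral function. This extends, and in the defocusing case corrects, a theorem
of Boutet de Monvel and Kotlyarov.
\end{abstract}

\section{Introduction}

\subsection{}
The method of A.S.~Fokas \cite{F} expresses a solution of an integrable equation
on the half-line through two scattering matrices. One is built from the initial
function, the other from the boundary values, and they are linked by a ``global
relation''. The method was carried out for the nonlinear Schr\"odinger equation in
\cite{FIS} and for the mKdV equation in \cite{BFS}. J.~Lenells \cite{L1} gave a
detailed treatment of the mKdV case under limited smoothness and decay. These
works start from given initial and boundary functions.

A different question is which functions of the spectral parameter occur as
scattering data. For the mKdV equation it was studied by A.~Boutet de Monvel and
V.~Kotlyarov \cite{BK}, whose theorem is the closest result that we know. It
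concerns rapidly decreasing data. Moreover, two spectral functions ($a$ and $d$
below) are supposed to have finitely many zeros, all simple, and $a$ to have no
real zeros. Here we
\begin{enumerate}
\item remove all assumptions on the zeros;
\item treat all power weights in $x$ and in $t$, down to unweighted integrability,
and both signs of the dispersion;
\item show that in the defocusing case the conditions of \cite{BK} (we refer to
the arXiv version) are not characteristic, and find the missing condition.
\end{enumerate}
As in \cite{BK}, and unlike \cite{L1}, all solutions are $C^\infty$.

Several tools are borrowed. Contours that pass around all singularities were used
by X.~Zhou \cite{Z}, and for boundary problems in \cite{BS}. For the $x$-equation,
Lemma~\ref{l:alg}(c) is a form of the Ellis--Gohberg inverse problem
\cite{EG,HKS}. Comparison with a truncated formal solution is used in \cite{L1}.
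Lemma~\ref{l:H} is a form of Fokas's solution of the linearized equation, and
Statement~1 of Section~5 is the dressing argument of \cite{ZS}.

\subsection{}
We consider real solutions of
\begin{equation}\label{mkdv}
q_t+\varepsilon(q_{xxx}-6\lambda q^2q_x)=0,\qquad x\in\R_+=[0,\infty),\quad t\in J,
\end{equation}
where $\lambda,\varepsilon\in\{1,-1\}$, and $J=[0,T]$ if $T<\infty$, $J=\R_+$ if
$T=\infty$. The case $\varepsilon=1$ is that of \cite{BK}, and $\varepsilon=-1$
is that of \cite{BFS,L1}. We write
\[
u(x)=q(x,0),\quad v(t)=q(0,t),\quad v_1(t)=q_x(0,t),\quad v_2(t)=q_{xx}(0,t).
\]
For $0\le\alpha<\infty$ let $L^1_\alpha=L^1((1+|x|)^\alpha\dd x)$ and
\[
\cB_\alpha=\{f\in C^\infty(\R_+)\mid f^{(n)}\in L^1_\alpha\text{ for all }n\geq0\},
\qquad \cB_\infty=\textstyle\bigcap_\alpha\cB_\alpha=\cS(\R_+).
\]
Fix $\alpha,\beta\in[0,\infty]$. The class $\cQ$ consists of the real solutions
$q\in C^\infty(\R_+\times J)$ such that $q(\cdot,t)$ is bounded in $\cB_\alpha$ on
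compact subsets of $J$ and, if $T=\infty$, $v,v_1,v_2\in\cB_\beta$. By
\eqref{mkdv}, such a $q$ belongs to $C^\infty(J;\cB_\alpha)$.

Put $\zeta=8\varepsilon k^3$. Equation \eqref{mkdv} is the compatibility condition
of the $x$-equation $w_x=Uw$ and the $t$-equation $w_t=Vw$, where
\begin{gather}
U=-\ii k\sigma_3+Q,\qquad V=-\tfrac{\ii\zeta}2\sigma_3+\hat Q,\qquad
Q=q\Lambda,\qquad \Lambda=\begin{pmatrix}0&1\\ \lambda&0\end{pmatrix},\label{lax}\\
\hat Q=\varepsilon\bigl(2Q^3-Q_{xx}-2\ii k(Q^2+Q_x)\sigma_3+4k^2Q\bigr),\qquad
\sigma_3=\diag(1,-1).\notag
\end{gather}

\begin{nots*}
Let $\Sigma=\{\Im k^3=0\}$, $\Omega_j=\{(j-1)\pi/3<\arg k<j\pi/3\}$, and
\[
\Omega=\{\Im\zeta<0\},\qquad\Omega_\pm=\Omega\cap\C_\pm .
\]
For $\varepsilon=1$ we have $\Omega_+=\Omega_2$ and
$\Omega_-=\Omega_4\cup\Omega_6$. For $\varepsilon=-1$ we have
$\Omega_+=\Omega_1\cup\Omega_3$ and $\Omega_-=\Omega_5$.

A function is \emph{regular} on a closed set if it is continuous there and
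analytic in the interior. It is \emph{symmetric} if $f(k)=\ol{f(-\bar k)}$. The
standard basis of $\C^2$ is $e_1,e_2$. To a column $w^-(k)$ we always attach the
column
\[
w^+(k)=\Lambda^{-1}w^-(-k)=\bigl(\lambda w_2^-(-k),\,w_1^-(-k)\bigr)^{\top}.
\]
The matrix $w=(w^-,w^+)$ then satisfies
\begin{equation}\label{sym}
w(k)=\Lambda w(-k)\Lambda^{-1},
\end{equation}
as do $U$ and $V$. With $\hat f(k)=\int_0^\infty f(y)\ee^{-\ii ky}\dd y$ we define
\[
\cF_\alpha=\{\hat f(k)\mid f\in\cB_\alpha\},\qquad
\cW_\beta=\Bigl\{\sum_{j=0}^2(\ii k)^j\hat f_j(\zeta)\Bigm| f_j\in\cB_\beta\Bigr\}.
\]
These functions are regular on $\ol\C_-$ and on $\ol\Omega$ respectively. We call
$f$, or $(f_0,f_1,f_2)^\top$, the \emph{density}. A vector or matrix belongs to a
space if its entries do.
\end{nots*}

\subsection{Scattering data and their properties}

For $q\in\cQ$ define $\psi^-(x,t,k)$, $k\in\ol\C_-$, and $Y^-(t,k)$,
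$k\in\ol\Omega$, by
\begin{align}
\psi^-(x)&=e_1-\int_x^\infty\diag(1,\ee^{2\ii k(x-\xi)})\,Q(\xi,t)\psi^-(\xi)\dd\xi,
\label{vx}\\
Y^-(t)&=e_1-\int_t^T\diag(1,\ee^{\ii\zeta(t-\tau)})\,\hat Q(0,\tau,k)Y^-(\tau)\dd\tau.
\label{vt}
\end{align}

\begin{defS*}
The scattering data of $q$ are the columns
\[
s^-(k)=\psi^-(0,0,k),\qquad p^-(k)=Y^-(0,k).
\]
\end{defS*}

We write $s^+=(b,a)^\top$. The data of \cite{BK} are the functions
\begin{equation}\label{rc}
r=-\frac{s_2^-}{a},\qquad c=\frac{p_2^-}{ad},\qquad\text{where }d=\det(p^-,s^+),
\end{equation}
together with the zeros of $a$ and $d$. Unlike $r$ and $c$, the columns $s^-$ and
$p^-$ are never singular. Consider the following conditions on an arbitrary pair
$(s^-,p^-)$.

\begin{defA*}
$s^-\in e_1+\cF_\alpha$ is symmetric, $s^-(k)\ne0$ in $\C_-$, and
$\det(s^-,s^+)=1$ on $\R$.
\end{defA*}

\begin{defB*}
$p^-$ is symmetric, $\det(p^-,p^+)=1$ on $\Sigma$, and:
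\begin{itemize}
\item if $T=\infty$, then $p^-\in e_1+\cW_\beta$ and $p^-(k)\neq0$ in $\Omega$;
\item if $T<\infty$, then $p^-$ is entire, and there are $\xi_n,\xi_n'\in\C^2$ such
that for every $N$, as $k\to\infty$ in $\C$,
\[
p^-=e_1+\sum_{n=1}^N\frac{\xi_n+\xi_n'\ee^{-\ii\zeta T}}{k^n}
+\ord\Bigl(\frac{1+|\ee^{-\ii\zeta T}|}{k^{N+1}}\Bigr).
\]
\end{itemize}
\end{defB*}

\begin{defC*}[global relation]
On $\ol\Omega_-$ we have $\det(s^-,p^-)=0$ if $T=\infty$, and
$\ee^{\ii\zeta T}\det(s^-,p^-)=\ord(k^{-1})$ if $T<\infty$.
\end{defC*}

\subsubsection*{Reconstruction of the solution}
Assume A--C. By Lemma~\ref{l:alg} there is a unique $H_0\in\cB_\alpha$ for which
\begin{equation}\label{X}
X=s^-+\hat H_0s^+
\end{equation}
extends from $\R$ to a bounded regular function on $\ol\C_+$. Put
\begin{equation}\label{h}
h=\det(X,p^-)/d\quad\text{on }\ol\Omega_+ .
\end{equation}
Since $d\to1$, we can choose $R>0$ with $d\neq0$ for $|k|\ge R$. Let $\gamma$ be
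the positively oriented boundary of $\Omega_+\cap\{|k|>R\}$. For $x>0$, $t\in J$
let
\begin{equation}\label{H}
H(x,t)=\frac1{2\pi}\int_\R\hat H_0(k)\ee^{\ii kx+\ii\zeta t}\dd k
+\frac1{2\pi}\int_\gamma h(k)\ee^{\ii kx+\ii\zeta t}\dd k .
\end{equation}
Here both integrals are taken over $|k|\le L$, and $L\to\infty$ in their sum. The
limit exists and $H(\cdot,t)\in\cB_\alpha$ (Lemma~\ref{l:H}). The Marchenko
equations for $K_j(x,y,t)$, $x,y\ge0$, and the reconstruction formula are
\begin{gather}
\begin{aligned}
&K_1(x,y,t)+\lambda\int_0^\infty H(2x+y+z,t)K_2(x,z,t)\dd z=0,\\
&K_2(x,y,t)+H(2x+y,t)+\int_0^\infty H(2x+y+z,t)K_1(x,z,t)\dd z=0,
\end{aligned}\label{M}\\
q(x,t)=-2\lambda K_2(x,0,t).\label{q}
\end{gather}

\begin{defD*}
If $\lambda=1$, then for each $t\in J$ the integral operator with kernel
$H(y+z,t)$ has norm less than $1$ in $L^2(\R_+)$. If $\lambda=-1$, nothing is
required.
\end{defD*}

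\subsection{Main theorem}

\begin{thm}\label{t1}
Let $\lambda,\varepsilon\in\{1,-1\}$, $0<T\le\infty$ and
$0\le\alpha,\beta\le\infty$. The map $q\mapsto(s^-,p^-)$ is a bijection of $\cQ$
onto the set of pairs satisfying conditions \emph{A--D}. Its inverse is given by
\eqref{H}--\eqref{q}.
\end{thm}

In the quarter-plane setting of \cite{BK}, conditions B and C can be solved.
The function $\omega=X_2/a$ depends only on $s^-$, and
\begin{equation}\label{omega}
\hat H_0=r+\omega,\qquad h=c-\omega
\end{equation}
by \eqref{X} and \eqref{pX} below.

\begin{thm}\label{t2}
Let $\varepsilon=1$, $T=\alpha=\beta=\infty$, and let $s^-$ satisfy \emph{A}. A
pair $(s^-,c)$ comes from some $q\in\cQ$ if and only if $h=c-\omega$ has the
following properties.
\begin{itemize}
\item[\emph{(i)}] It is symmetric, meromorphic in $\Omega_2$ with finitely many
poles, of any orders, and $C^\infty$ up to $\partial\Omega_2$.
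\item[\emph{(ii)}] In $\ol\Omega_2$ it has the same Taylor series at $0$, and the
same termwise differentiable expansion at $\infty$, as $-\hat H_0$ has on $\R$.
\item[\emph{(iii)}] The kernel \eqref{H} satisfies \emph{D}.
\end{itemize}
The solution $q$ is unique, and $d=\prod_j(k-z_j)/(k-\bar z_j)$, where the $z_j$
are the poles of $h$ repeated according to order. For $\lambda=1$ there are no
poles.
\end{thm}

For $u=0$ we have $H_0=0$ and $h=c$. Let $\mathcal C$ be the set of symmetric
functions that are analytic in $\Omega_2$, smooth on $\ol\Omega_2$, and vanish with
all derivatives to infinite order at $0$ and $\infty$. An example is
$\exp(\ii k-\ii/k)$.

\begin{thm}\label{t3}
Let $\lambda=\varepsilon=1$ and $T=\alpha=\beta=\infty$. Call $c$ admissible if it
comes from some $q\in\cQ$ with $u=0$. Let $0\ne c\in\mathcal C$.
\begin{itemize}
\item[\emph{(a)}] $Mc$ is admissible for small $M>0$ and is not admissible for
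large $M$.
\item[\emph{(b)}] There is an admissible $\tilde c\in\mathcal C$ with
$|\tilde c|=|c|$ on $\partial\Omega_2$.
\end{itemize}
\end{thm}

\begin{rem*}
For $r=0$ the conditions of \cite{BK} are invariant under $c\mapsto Mc$. By (a)
they are not characteristic when $\lambda=1$. By (a) and (b), no condition on the
values of $|c|$ on the contour can replace D.
\end{rem*}

\section{Basic solutions of the $x$- and $t$-equations}

Weighted estimates are written for finite $\alpha,\beta$. The infinite values
follow by intersection.

\subsection{Two algebras of functions}

Integration by parts gives
\begin{equation}\label{exp}
\hat f(k)\sim\sum_{n\ge0}f^{(n)}(0)(\ii k)^{-n-1},\qquad k\to\infty\text{ in }\ol\C_-.
\end{equation}
So an element of $\cW_\beta$ has one expansion in $k^{-1},k^{-2},\dots$, valid in
all three sectors of $\ol\Omega$. By Borel's lemma every such series occurs.

Let $\vartheta=\ee^{2\pi\ii/3}$. A function $F$ on a set invariant under
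$k\mapsto\vartheta k$ has, for $k\ne0$, uniquely determined \emph{components}
$F_j$:
\begin{equation}\label{comp}
F(k)=\sum_{j=0}^2(\ii k)^jF_j(\zeta),\qquad
(\ii k)^jF_j(\zeta)=\frac13\sum_{l=0}^2\vartheta^{-jl}F(\vartheta^lk).
\end{equation}

\begin{lem}\label{l:alg}
Let $(\cE,\Delta)$ be $(\cF_\alpha,\C_-)$ or $(\cW_\beta,\Omega)$.

\emph{(a)} $\cE$ is an algebra. If $\rho,\ell\in\cE$ have densities $f,K$, then
$\rho(k)\ell(-k)=\ell_1(k)+\ell_2(-k)$ on $\partial\Delta$ with
$\ell_1,\ell_2\in\cE$, and $\ell_1$ has the density
\[
(\Gamma K)(y)=\int_0^\infty\cK(y+z)K(z)\dd z .
\]
For $\cF_\alpha$ we have $\cK=f$. For $\cW_\beta$, $\cK$ is a $3\times3$ matrix
whose entries are fixed constant multiples of the $f_j$ and $f_j'$.

\emph{(b)} Let $\rho$ be as in \emph{(a)}, and let the entries of
$w^--e_1\in\cE$ have densities $K_1,K_2$. The function $Z=w^-+\rho w^+$ extends
from $\partial\Delta$ to a bounded regular function on $-\ol\Delta$ if and only if
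\begin{equation}\label{abs}
K_1+\lambda\Gamma K_2=0,\qquad K_2+f+\Gamma K_1=0 .
\end{equation}
In that case $Z(-k)\in e_1+\cE$.

\emph{(c)} If $w^-\in e_1+\cE$ does not vanish in $\Delta$ and $\det(w^-,w^+)=1$
on $\partial\Delta$, then exactly one $\rho\in\cE$ has the property in \emph{(b)},
and $\det(Z,w^+)=1$ on $-\ol\Delta$. If $w^-$ is symmetric, so are $\rho$ and $Z$.
\end{lem}

\begin{proof}
(a) For $f,g\in\cB_\alpha$ the function
$(f\star g)(y)=\int_0^\infty f(y+z)g(z)\dd z$ lies in $\cB_\alpha$. So does the
convolution $f*g$, because $(f*g)'=f(0)g+f'*g$. We have
\[
\hat f\hat g=\widehat{f*g},\qquad
\hat f(k)\hat g(-k)=\widehat{f\star g}(k)+\widehat{g\star f}(-k).
\]
This settles the case of $\cF_\alpha$. In $\cW_\beta$ a product may contain the
extra factor $(\ii k)^3=-\ii\varepsilon\zeta/8$. It is absorbed by
$\ii\zeta\hat f_j(\zeta)=f_j(0)+\widehat{f_j'}(\zeta)$, and the constant $f_j(0)$
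does not contribute to $\ell_1$.

(b) By (a), $Z=e_1+A(k)+B(-k)$ with $A,B\in\cE$, and the densities of $A$ are the
left-hand sides of \eqref{abs}. If $Z$ extends, then $A$ extends to a bounded entire
function by Morera's theorem. Hence $A=0$. The converse is clear.

(c) We use Gelfand's theorem \cite{GRS} that the maximal ideal space of
$\C+\widehat{L^1(\R_+)}$ is $\ol\C_-\cup\{\infty\}$. If finitely many
$F_l\in\C+\cF_\alpha$ have no common zero there, it gives $\sum F_lG_l=1$ with
$G_l\in\C+\widehat{L^1(\R_+)}$. Approximating the densities of the $G_l$ by test
functions, we find $1+\hat f$, with $f\in\cB_\alpha$ and $\|f\|_1<1$, in the ideal
of $\C+\cF_\alpha$ generated by the $F_l$. Its inverse is $1+\hat g$ with
$g=\sum_{n\geq1}(-f)^{*n}$. This series converges in $L^1_\alpha$, since
$\|f^{*n}\|_{L^1_\alpha}\le n^{\alpha+1}\|f\|_{L^1_\alpha}\|f\|_1^{n-1}$. From
$g=-f-f*g$ we get $g\in\cB_\alpha$ by induction on the number of derivatives. So
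the $F_l$ generate $\C+\cF_\alpha$.

We claim that $w_1^-,w_2^-$ generate $\C+\cE$. They have no common zero in
$\ol\Delta\cup\{\infty\}$, so only the case of $\cW_\beta$ remains. Write
\[
\prod_{m=0}^2\bigl(w_1^-(\vartheta^mk)+z\,w_2^-(\vartheta^mk)\bigr)
=\sum_{l=0}^3z^lF_l(k).
\]
The $F_l$ lie in the ideal generated by $w_1^-,w_2^-$. They are invariant under
$k\mapsto\vartheta k$, so they belong to $\C+\cF_\beta$ as functions of $\zeta$.
They have no common zero, because a product of nonzero polynomials in $z$ is
nonzero. The claim follows.

Hence there is $Z'$ with $Z'(-k)\in\C^2+\cE$ and $\det(Z',w^+)=1$. On
$\partial\Delta$ we have $Z'=w^-+\rho'w^+$ with $\rho'=\det(w^-,Z')$. By (a),
$\rho'(k)=\rho(k)+\rho_1(-k)$ with $\rho\in\cE$ and $\rho_1\in\C+\cE$. Then
$Z=Z'-\rho_1(-k)w^+$ is the required extension. If $\tilde\rho,\tilde Z$ is a
second solution, then $\tilde\rho-\rho=\det(Z,\tilde Z)$ extends to a bounded
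entire function, so it vanishes. The symmetry follows from uniqueness.
\end{proof}

In particular \eqref{X} makes sense, $X(-k)\in e_1+\cF_\alpha$, and
$\det(X,s^+)=1$. So \eqref{h} is equivalent to
\begin{equation}\label{pX}
p^-=d\,(X+hs^+).
\end{equation}

\subsection{Dependence on the spectral parameter}

Let $\varphi(t,k)$ solve $\varphi_t=V(0,t,k)\varphi$, $\varphi(0,k)=I$. It is
entire in $k$, satisfies \eqref{sym}, and has determinant $1$.

\begin{lem}\label{l:jost}
\emph{(a)} If $v,v_1,v_2\in C^\infty(J)$, there is a formal series
$I+\sum_{n\ge1}m_n(t)k^{-n}$ whose partial sums $m^N$, $N\geq3$, satisfy
\[
\varphi(t)\varphi(\tau)^{-1}=m^N(t)\ee^{-\ii\zeta(t-\tau)\sigma_3/2}m^N(\tau)^{-1}
+\ord\bigl(k^{2-N}\ee^{|(t-\tau)\Im\zeta|/2}\bigr)
\]
for fixed $t,\tau\in J$ and $k\to\infty$ in $\C$.

\emph{(b)} If $T=\infty$ and $v,v_1,v_2\in\cB_\beta$, then
$Y^-(t,\cdot)\in e_1+\cW_\beta$.

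\emph{(c)} If $q(\cdot,t)\in\cB_\alpha$, then $\psi^-(x,t,\cdot)\in e_1+\cF_\alpha$,
and the densities $K_j(x,\cdot,t)$ of its entries satisfy \eqref{q}.
\end{lem}

\begin{proof}
We solve $m_t+\frac{\ii\zeta}2[\sigma_3,m]=\hat Qm$ formally, at $x=0$. As in
\cite{FT}, put $m=(I+W)\ee^{\Theta}$ with $W=\sum_{n\ge1}W_nk^{-n}$ off-diagonal and
$\Theta$ diagonal. With $\hat Q_d,\hat Q_o$ the diagonal and off-diagonal parts of
$\hat Q$, the equation becomes
\[
W_t+\ii\zeta\sigma_3W=\hat Q_o+[\hat Q_d,W]-W\hat Q_oW,\qquad
\Theta_t=\hat Q_d+\hat Q_oW .
\]
The first equation determines the $W_n$ recursively as polynomials, without
constant term, in $v,v_1,v_2$ and their derivatives. In particular
$W_1=\sigma_3Q/(2\ii)$ and $W_2=Q_x/4$. With these values the terms of order $k$ and
$k^0$ in $\Theta_t$ cancel. So $\Theta$ can be taken to be a series in
$k^{-1},k^{-2},\dots$, and $m$ has the required form.

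For an invertible matrix $\cG(t,k)$, the substitution $w=\cG\phi$ in the
$t$-equation replaces $\hat Q$ by
\[
E=\cG^{-1}\bigl(\hat Q\cG-\cG_t-\tfrac{\ii\zeta}2[\sigma_3,\cG]\bigr).
\]

(a) For $\cG=m^N$ we have $E=\ord(k^{2-N})$ locally uniformly in $t$. Gronwall's
inequality gives the assertion.

(b) Choose $\Theta$ vanishing at $t=\infty$. Then $m_n\to0$ as $t\to\infty$, and
$m_n'$ and $[\sigma_3,m_n]$ belong to $L^1_\beta$. For $k\in\Sigma$ let
$\cG=I+\chi(\zeta)(m^N-I)$. Here $\chi$ is smooth, equals $1$ for large $|\zeta|$,
and vanishes on so large an interval about $0$ that $|\cG-I|\le1/2$.

Near $k=0$ we have $E=\hat Q$, whose components do not depend on $\zeta$. For large
$k$ we have $\cG=m^N$. Hence the components of $E$ are smooth in $\zeta\in\R$, and
\begin{equation}\label{E}
|\partial_\zeta^lE_j(t,\zeta)|\le\nu_l(t)(1+|\zeta|)^{(2-N)/3},\qquad
\nu_l\in L^1_\beta,\quad l\ge0.
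\end{equation}
Fix $n\ge1$. Let $\mathcal A$ be the Banach space of functions
\begin{equation}\label{two}
\sum_{j=0}^2(\ii k)^j\int_\R f_j(y)\ee^{-\ii\zeta y}\dd y,\qquad k\in\Sigma,
\end{equation}
with $f_j,\dots,f_j^{(n)}\in L^1_\beta(\R)$. Multiplication is continuous in
$\mathcal A$, since $(f*g)'=f'*g$ on the line. Multiplication by
$\ee^{-\ii\zeta\tau}$ has norm at most $(1+|\tau|)^\beta$. For large $N$,
\eqref{E} gives $\|E(t)\|_{\mathcal A}\in L^1_\beta$. Therefore the Volterra
equation \eqref{vt}, with $E$ in place of $\hat Q$, has a solution
$\phi(t)\in e_1+\mathcal A$. Since $\cG\to I$ as $t\to\infty$, we have
$Y^-=\cG\phi$.

The components of $\cG-I$ are combinations of the functions $\chi(\zeta)\zeta^{-l}$,
$l\ge1$. These are Fourier transforms of functions of Schwartz class on each closed
half-line, and $\chi(\zeta)\zeta^{-l}\mathcal A\subset\mathcal A$ for $l\ge0$. Thus
$Y^--e_1$ has the form \eqref{two}, where the $f_j$ have $n$ derivatives in
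$L^1_\beta$ on each half-line. The $f_j$ are unique, so this holds for every $n$.

By \eqref{vt}, $Y^-$ is regular on $\ol\Omega$ and $|Y^-|\le\ee^{C(1+|k|^2)}$
there. It is bounded on $\Sigma$, and the sectors have angle $\pi/3$. By the
Phragm\'en--Lindel\"of principle it is bounded on $\ol\Omega$. Its components are
then analytic for $\Im\zeta<0$, bounded away from $0$, bounded on $\R$, and
$\ord(|\zeta|^{-2/3})$ near $0$. By the same principle they are bounded. Hence
$f_j(y)=0$ for $y<0$.

(c) The proof of (b) applies with $x,Q,2k$ in place of $t,\hat Q,\zeta$, and with
the single component $j=0$. Here $\Theta_x=QW$ contains only negative powers of
$k$, and boundedness on $\ol\C_-$ is immediate from \eqref{vx}. Finally \eqref{vx}
gives $2\ii k\psi_2^-\to-\lambda q$ as $k\to-\ii\infty$, which is \eqref{q} by
\eqref{exp}.
\end{proof}

We record a special case of (a):
\begin{equation}\label{phi}
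\begin{aligned}
\ee^{\ii\zeta t/2}\varphi&=\diag(1,\ee^{\ii\zeta t})+\ord(k^{-1})
&&\text{on }-\ol\Omega,\\
\ee^{-\ii\zeta t/2}\varphi&=\diag(\ee^{-\ii\zeta t},1)+\ord(k^{-1})
&&\text{on }\ol\Omega .
\end{aligned}
\end{equation}

\section{The direct scattering problem}

Let $q\in\cQ$. We verify conditions A, B and C.

By compatibility, $\psi^-_t-(V+\ii\zeta/2)\psi^-$ solves the same $x$-equation as
$\psi^-$. It tends to $0$ as $x\to\infty$, so it solves the homogeneous form of
\eqref{vx} and vanishes. Thus
\begin{equation}\label{evol}
\psi^\mp(0,t)=\ee^{\pm\ii\zeta t/2}\varphi(t)s^\mp,\qquad
Y^\mp(t)=\ee^{\pm\ii\zeta t/2}\varphi(t)p^\mp .
\end{equation}

\subsubsection*{Conditions A and B}
The columns $s^-,p^-$ are symmetric because $q$ is real. They do not vanish because
they are values of nonzero solutions of linear systems. The determinant relations
hold because $U$ and $V$ have trace zero. Membership in $e_1+\cF_\alpha$ and
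$e_1+\cW_\beta$ is Lemma~\ref{l:jost}(b),(c). For $T<\infty$ we have
$p^-=\ee^{-\ii\zeta T/2}\varphi(T)^{-1}e_1$, and Lemma~\ref{l:jost}(a) gives the
expansion in B.

\subsubsection*{Condition C}
By \eqref{evol},
\begin{equation}\label{wr}
\det\bigl(\psi^-(0,t),Y^-(t)\bigr)=\ee^{\ii\zeta t}\det(s^-,p^-)
\quad\text{on }\ol\Omega_- .
\end{equation}
For $t=T<\infty$ the left-hand side is $-\psi_2^-(0,T,k)=\ord(k^{-1})$.

Let $T=\infty$. The derivative
$\frac{\mathrm d}{\mathrm dt}\|q\|_2^2=\varepsilon(2vv_2-v_1^2-3\lambda v^4)$ is
integrable, so $\|q(\cdot,t)\|_2^2\le\kappa_0$ for some $\kappa_0>0$. Let
$\kappa=-\Im k\ge\kappa_0$. From \eqref{vx} and Young's inequality, with norms
in~$x$,
\[
\|\psi_2^-\|_2\le\frac{\|q\|_2\|\psi_1^-\|_\infty}{2\kappa},\quad
\|\psi_1^-\|_\infty\le1+\|q\|_2\|\psi_2^-\|_2,\quad
\|\psi_2^-\|_\infty\le\frac{\|q\|_2\|\psi_1^-\|_\infty}{2\sqrt\kappa}.
\]
So $|\psi_1^-|\le2$ and $|\psi_2^-|\le1$ for all $t$. For such $k\in\Omega_-$ the
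left-hand side of \eqref{wr} is bounded in $t$, while
$|\ee^{\ii\zeta t}|\to\infty$. Hence $\det(s^-,p^-)$ vanishes on an open subset of
each sector of $\Omega_-$, and so on $\ol\Omega_-$.

\section{The Marchenko equations}

\subsection{The kernel}

\begin{lem}\label{l:H}
Assume \emph{A--C}. Then \eqref{H} defines a real function
$H\in C^\infty(J;\cB_\alpha)$ with $H_t+8\varepsilon H_{xxx}=0$. Its transform in
$x$ is
\begin{equation}\label{Hhat}
\hat H(k,t)=\ee^{\ii\zeta t}\hat H_0(k)+g(k,t),
\end{equation}
where $g$ is entire in $k$, $g(k,0)=0$, and for each $t\in J$
\begin{equation}\label{g}
g=\ord(k^{-1})\ \text{ on }-\ol\Omega,\qquad
\ee^{\ii\zeta t}h-g=\ord(k^{-1})\ \text{ on }\ol\Omega_+ .
\end{equation}
\end{lem}

\begin{proof}
We write $[F]$ for the expansion of $F$ in powers of $k^{-1}$.

\emph{Step 1: construction of $g$.} If $T=\infty$, put $\tilde p=p^-$. If
$T<\infty$, choose $w\in\cW_\infty$ with $[w]=\sum\xi_n'k^{-n}$ and put
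$\tilde p=p^--\ee^{-\ii\zeta T}w$. In both cases $\tilde p$ has one expansion on
$\ol\Omega$. Let $\tilde h=\det(X,\tilde p)/\det(\tilde p,s^+)$. Then
$\ee^{\ii\zeta t}(h-\tilde h)=\ord(k^{-1})$ on $\ol\Omega_+$ for $t\in J$.

Condition C on the bisector of a sector of $\Omega_-$ gives
$\det([s^-],[\tilde p])=0$. So $[\tilde p]$ is a scalar series times $[s^-]$, and
\eqref{X} yields $[\tilde h]=-[\hat H_0]$. Thus the function
\[
\eta=\tilde h\ \text{ on }\ol\Omega_+,\qquad \eta=-\hat H_0\ \text{ on }\ol\Omega_-,
\]
defined for large $|k|$, has one expansion on $\ol\Omega$. By \eqref{comp} its
components are regular on a half-plane $\Im\zeta\le-C$, $C>0$, and have expansions
in $\zeta^{-1},\zeta^{-2},\dots$ there. Subtract any number of terms, which are
transforms of polynomials, and invert the remainder along $\Im\zeta=-C$. This shows
that
\[
\eta=\int_0^\infty\ee^{-\ii\zeta\tau}G(k,\tau)\dd\tau\quad(\Im\zeta<-C),\qquad
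G=\sum_{j=0}^2(\ii k)^jG_j(\tau),
\]
where $G_j\in C^\infty(\R_+)$ and each derivative of $G_j$ is $\ord(\ee^{C\tau})$.
Put
\[
g(k,t)=\int_0^t\ee^{\ii\zeta(t-\tau)}G(k,\tau)\dd\tau .
\]
One integration by parts gives $g=\ord(k^{-1})$ for $\Im\zeta\ge-C-1$. It also gives
\[
\ee^{\ii\zeta t}\eta-g=\int_t^\infty\ee^{\ii\zeta(t-\tau)}G\dd\tau=\ord(k^{-1})
\quad\text{for }\Im\zeta\le-C-1 .
\]
Hence $\ee^{\ii\zeta t}\eta-g=\ord(k^{-1})$ on all of $\ol\Omega$. This proves
\eqref{g}. It also shows that the right-hand side $F$ of \eqref{Hhat} is
$\ord(k^{-1})$ on $\ol\C_-$. By the Paley--Wiener theorem, $F$ is the transform of
a function in $L^2(\R_+)$.

\emph{Step 2: proof of \eqref{Hhat}.} By Cauchy's theorem and Jordan's lemma, two
changes of the amplitudes $\ee^{\ii\zeta t}\hat H_0$ and $\ee^{\ii\zeta t}h$ do not
affect the limit \eqref{H}:
\begin{itemize}
\item adding $f$ to the first and $-f$ to the second, where $f$ is entire and
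$\ord(k^{-1})$ on $\ol\C_+\setminus\Omega$;
\item adding to the second a function that is regular and $\ord(k^{-1})$ on
$\ol\Omega_+\cap\{|k|\ge R\}$.
\end{itemize}
Taking $f=g$ and using \eqref{g}, we turn \eqref{H} into
$\frac1{2\pi}\int_\R F\ee^{\ii kx}\dd k$. This gives \eqref{Hhat} once the limit is
known to exist.

\emph{Step 3: existence and regularity.} Fix $t_0\in J$, $t_0>0$, and let
$t\le t_0$. Take a compactly supported smooth $\chi$ equal to $1$ on $[0,t_0]$.
Extend $H_0$ smoothly to $\R$ so that it vanishes for $x\le-1$. Put
\[
h_1=\int_0^\infty\chi(\tau)\ee^{-\ii\zeta\tau}G\dd\tau,\qquad
\mu=\int_{-1}^0H_0(x)\ee^{-\ii kx}\dd x .
\]
Both functions are entire. Both have the termwise differentiable expansion
$-[\hat H_0]$, on $\ol\Omega$ and on $\ol\C_+$ respectively. Also
$\ee^{\ii\zeta t}h_1-g=\ord(k^{-1})$ on $\ol\Omega$. So the two rules give
\[
2\pi H=\int_\R(\hat H_0+\mu)\ee^{\ii kx+\ii\zeta t}\dd k
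+\int_\gamma(h_1-\mu)\ee^{\ii kx+\ii\zeta t}\dd k,
\]
with rapidly decreasing amplitudes. Hence $H$ exists, is smooth for $x\ge0$, and
solves the linear equation.

Let $\gamma_0$ be the boundary of $\Omega_2\cap\{|k|>R\}$. Then
$\int_\gamma=\int_{\gamma_0}$ if $\varepsilon=1$, and
$\int_\gamma=\int_\R-\int_{\gamma_0}$ if $\varepsilon=-1$. The integral over
$\gamma_0$ decays exponentially in $x$ with all derivatives. Since
$h_1-\mu\in\cS(\R)$, its integral over $\R$ is of Schwartz class.

The first integral is $2\pi$ times the convolution of
$(1-\partial_x^2)^NH_0\in L^1_\alpha(\R)$ with the inverse Fourier transform of
$(1+k^2)^{-N}\ee^{\ii\zeta t}$. For large $N$ this multiplier, and any given number
of its $t$-derivatives, have more than $\alpha+1/2$ derivatives in $L^2(\R)$. So
their inverse transforms lie in $L^1_\alpha(\R)$, locally uniformly in $t$. The same
applies to $x$-derivatives, and $H\in C^\infty(J;\cB_\alpha)$. Finally, $H$ is real
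because $\hat H_0$ and $h$ are symmetric.
\end{proof}

Suppose that $\psi^\pm(0,t)$ and $Y^-(t)$ satisfy \eqref{evol}. The function
\begin{equation}\label{Xt}
X(t)=\ee^{\ii\zeta t/2}\varphi(t)X+g\,\psi^+(0,t)
\end{equation}
is regular on $\ol\C_+$. From \eqref{X}, \eqref{pX} and \eqref{Hhat} we obtain two
relations, which serve both the direct and the inverse problem:
\begin{align}
X(t)&=\psi^-(0,t)+\hat H(k,t)\psi^+(0,t),&&k\in\R,\label{r1}\\
Y^-(t)&=d\bigl[X(t)+(\ee^{\ii\zeta t}h-g)\psi^+(0,t)\bigr],
&&k\in\ol\Omega_+,\ |k|\ge R.\label{r2}
\end{align}

\subsection{Solvability and estimates}

\begin{lem}\label{l:solv}
Under \emph{A--D}, equations \eqref{M} have a unique solution in $L^1(\R_+)$ for all
$x\ge0$, $t\in J$. It is real and is a smooth function of $(x,t)$ with values in
$\cB_\alpha$.
\end{lem}

\begin{proof}
Let $\Gamma$ have the kernel $H(2x+y+z,t)$. The system reduces to
$(1-\lambda\Gamma^2)K_2=-H(2x+\cdot,t)$. The operator $\Gamma$ is compact in $L^1$,
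self-adjoint in $L^2$, and maps $L^1$ into $\cB_\alpha\subset L^2$. So a null vector
of $1-\lambda\Gamma^2$ in $L^1$ lies in $L^2$. It vanishes if $\lambda=-1$. It also
vanishes if $\lambda=1$, by D, because the $L^2$ norm of $\Gamma$ does not increase
with $x$. The Fredholm alternative gives a unique solution, smooth in $(x,t)$ with
values in $L^1$. The equations then give smoothness with values in $\cB_\alpha$.
\end{proof}

The next lemma is applied both in $x$ and in $t$.

\begin{lem}\label{l:est}
Let a square matrix $\cK$ and a vector $f$ belong to $\cB_\alpha$, and let
$\int_{x_0}^\infty|\cK|\le1/2$. For $x\ge x_0$ let $K_j(x,\cdot)$ be the $L^1$
solution of \eqref{abs} with $\cK(x+\cdot)$ and $f(x+\cdot)$ in place of $\cK$ and
$f$. Then:
\begin{itemize}
\item the $K_j$ are smooth and bounded with all derivatives,
$K_j(x,\cdot)\in\cB_\alpha$, and $\|K_j(x,\cdot)\|_1\to0$ as $x\to\infty$;
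\item $\partial_x^l\partial_y^mK_2(x,0)\in L^1_\alpha(x_0,\infty)$ for all $l,m$,
with norms bounded in terms of seminorms of $\cK$ and $f$.
\end{itemize}
\end{lem}

\begin{proof}
Up to signs, $K_2$ is the sum over even $n\ge0$, and $K_1$ the sum over odd $n$, of
\[
\int_{\R_+^n}\cK(x+y+z_1)\cK(x+z_1+z_2)\cdots\cK(x+z_{n-1}+z_n)f(x+z_n)\dd z .
\]
For $n=0$ this means $f(x+y)$. A derivative of order $m$ is a sum of at most
$(n+1)^m$ such integrals, each with at most $m$ differentiated factors. Take the
supremum or the $L^1_\alpha$ norm in $y$, and then integrate in $z_1,\dots,z_n$ in
this order. Each integral is bounded by $C_m2^{-n}$. Likewise
$\|K_j(x,\cdot)\|_1\le2\int_x^\infty|f|$. This proves the first item.

Let $y=0$ and let $n$ be even. Denote the arguments of the factors by
$\xi_0,\dots,\xi_n\ge x_0$. Then $x=\xi_0-\xi_1+\dots+\xi_n$, so the map
$(x,z)\mapsto\xi$ has an integer inverse and determinant $\pm1$. Also $x\le\xi_n$.
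Hence the $L^1_\alpha$ norm in $x$ of each integral is at most the product of the
$L^1(x_0,\infty)$ norms of its factors, the last one weighted. This is again at most
$C_m2^{-n}$.
\end{proof}

\subsection{Representation of a solution, and necessity of condition D}

Let $q\in\cQ$. By Section~3 its data satisfy A--C, so $H$ is defined. The function
$X(t)$ is bounded on $\ol\C_+\setminus\Omega$ by \eqref{Xt}, \eqref{phi} and
\eqref{g}. It is bounded on $\ol\Omega_+$ by \eqref{r2} and \eqref{g}, since
$Y^-(t)$ is bounded on $\ol\Omega$ by Lemma~\ref{l:jost}.

Let $\Phi$ solve $\Phi_x=U\Phi$ with $\Phi=I$ at $x=0$. Then $\ee^{\ii kx}\Phi$ is
entire and bounded on $\ol\C_+$, and by \eqref{r1}
\[
\psi^-(x,t)+\ee^{2\ii kx}\hat H\psi^+(x,t)=\ee^{\ii kx}\Phi X(t)\quad\text{on }\R .
\]
The function
\begin{equation}\label{rho}
\rho(x,t,k)=\int_0^\infty H(2x+y,t)\ee^{-\ii ky}\dd y
\end{equation}
differs from $\ee^{2\ii kx}\hat H$ by an entire function bounded on $\ol\C_+$. So
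$\psi^-+\rho\psi^+$ extends boundedly to $\ol\C_+$. By Lemma~\ref{l:alg}(b) and
Lemma~\ref{l:jost}(c), equations \eqref{M} and \eqref{q} hold.

Now let $\lambda=1$, fix $t$, and put $a_t=\psi_2^+(0,t,\cdot)$. On $\R$ we have
$|a_t|^2-|\psi_2^-(0,t)|^2=1$. For $\Im k>0$ the decaying solution
$w=\ee^{\ii kx}\psi^+$ satisfies $(|w_2|^2-|w_1|^2)_x=-2|w|^2\Im k$, so
$a_t(k)\neq0$. The maximum principle for $1/a_t$ gives
\begin{equation}\label{a1}
|a_t|\ge1\quad\text{on }\ol\C_+ .
\end{equation}
By \eqref{r1}, $\hat H=r_t+X_2(t)/a_t$, where $r_t=-\psi_2^-(0,t)/a_t$ and
$\sup_\R|r_t|<1$. The second term is bounded and analytic in $\C_+$. Hence for
$f_1,f_2\in L^2(\R_+)$
\[
\iint H(y+z,t)f_1(y)f_2(z)\dd y\dd z
=\frac1{2\pi}\int_\R r_t(k)\hat f_1(-k)\hat f_2(-k)\dd k .
\]
The norm in D is therefore at most $\sup|r_t|<1$.

So A--D are necessary. By Lemma~\ref{l:solv}, the scattering data determine $q$.

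\section{The inverse scattering problem}

Let $(s^-,p^-)$ satisfy A--D. Define $H$, $K_1$, $K_2$ and $q$ by
\eqref{H}--\eqref{q}, and put $\psi^-=e_1+(\hat K_1,\hat K_2)^\top$, the transform
being taken in $y$. Let $\varphi$ be built from this $q$, and now \emph{define}
$Y^-(t)=\ee^{\ii\zeta t/2}\varphi(t)p^-$.

\begin{stats*}
\emph{1.} $q$ is a smooth real solution of \eqref{mkdv}, bounded in $\cB_\alpha$ on
compact subsets of $J$. The function $\psi^-$ solves \eqref{vx},
$\psi^-(0,0,k)=s^-(k)$, and \eqref{evol} holds.

\emph{2.} $Y^-(t)=e_1+\ord(k^{-1})$ on $\ol\Omega$, for each $t\in J$.

\emph{3.} If $T<\infty$, then $Y^-(T)=e_1$.

\emph{4.} If $T=\infty$, then $v,v_1,v_2\in\cB_\beta$, and $Y^-(t,k)\to e_1$ as
$t\to\infty$ for every $k\in\ol\Omega$.
\end{stats*}

Together they say that $q\in\cQ$ and that $(s^-,p^-)$ are its scattering data.

\begin{proof}[Proof of Statement $1$]
Smoothness and the bounds on $q$ follow from Lemmas~\ref{l:solv} and \ref{l:est},
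the latter with $2x$ in place of $x$. The point $x_0$ can be chosen uniformly on
compact subsets of $J$. Lemma~\ref{l:est} also gives $\psi^-\to e_1$ as
$x\to\infty$. Since $H(\cdot,0)=H_0$, the densities of $s^--e_1$ solve \eqref{M} at
$x=t=0$. So $\psi^-(0,0,k)=s^-(k)$.

Let $\psi=(\psi^-,\psi^+)$,
$\sigma_-=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, and
$M=\psi(I+\rho\sigma_-)$ with $\rho$ from \eqref{rho}. By Lemma~\ref{l:alg},
$M(-k)\in I+\cF_\alpha$, with densities smooth in $(x,t)$. So $\det\psi=\det M$
extends to $\ol\C_+$. It is even by \eqref{sym}, hence equal to $1$ by Liouville's
theorem. On $\R$ we have
\begin{align*}
\tilde U&:=(\psi_x-\ii k\psi\sigma_3)\psi^{-1}
=\bigl(M_x-\ii kM\sigma_3-(\rho_x-2\ii k\rho)M\sigma_-\bigr)M^{-1},\\
\tilde V&:=(\psi_t-\tfrac{\ii\zeta}2\psi\sigma_3)\psi^{-1}
=\bigl(M_t-\tfrac{\ii\zeta}2M\sigma_3-(\rho_t-\ii\zeta\rho)M\sigma_-\bigr)M^{-1}.
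\end{align*}
Integration by parts and $H_t=-8\varepsilon H_{xxx}$ show that $\rho_x-2\ii k\rho$
and $\rho_t-\ii\zeta\rho$ are polynomials in $k$. So $\tilde U$ and $\tilde V$
extend to $\ol\C_+$ with polynomial growth, and to $\ol\C_-$ by \eqref{sym}. They
are therefore polynomials. They equal the polynomial parts of $-\ii k\mathcal N$ and
$-\frac{\ii\zeta}2\mathcal N$, where $\mathcal N=\sigma_3+\sum\mathcal N_nk^{-n}$ is
the expansion of $\psi\sigma_3\psi^{-1}$.

By \eqref{exp} and \eqref{q}, $\mathcal N_1=\ii Q$, so $\tilde U=U$. The identities
$\mathcal N_x=[U,\mathcal N]$ and $\mathcal N^2=I$ then give
\[
\mathcal N_2=\tfrac12(Q^2+Q_x)\sigma_3,\qquad
\mathcal N_3=\tfrac{\ii}4(2Q^3-Q_{xx}).
\]
Hence $\tilde V=V$. Thus the invertible matrix
$\psi\ee^{-\ii(kx+\zeta t/2)\sigma_3}$ solves both the $x$- and the $t$-equation.
This yields \eqref{mkdv}, \eqref{vx} and \eqref{evol}.
\end{proof}

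\begin{proof}[Proof of Statement $2$]
By \eqref{r1}, $X(t)$ coincides with the first column of $M$ at $x=0$ on $\R$, hence
on $\ol\C_+$. So $X(t)=e_1+\ord(k^{-1})$. Now \eqref{r2} and \eqref{g} give the
assertion on $\ol\Omega_+$.

On $\ol\Omega_-$ we apply $\ee^{\ii\zeta t/2}\varphi$ to the identity
$s_1^-p^-=p_1^-s^-+\det(s^-,p^-)e_2$ and get
\begin{equation}\label{low}
s_1^-Y^-(t)=p_1^-\psi^-(0,t)
+\ee^{\ii\zeta t}\det(s^-,p^-)\,\ee^{-\ii\zeta t/2}\varphi(t)e_2 .
\end{equation}
The last term is $\ord(k^{-1})$ by C and \eqref{phi}.
\end{proof}

\begin{proof}[Proof of Statement $3$]
The matrix $(p^-,p^+)$ is entire with determinant $1$. Therefore
$e_1=p_2^+p^--p_2^-p^+$, and
\[
\ee^{\ii\zeta T/2}\varphi(T)e_1=p_2^+Y^-(T)-\ee^{\ii\zeta T}p_2^-Y^+(T).
\]
Let $k\to\infty$ in $-\ol\Omega$. The left-hand side tends to $e_1$ by \eqref{phi}.
By B, $p_2^+\to1$ and $\ee^{\ii\zeta T}p_2^-\to0$. By Statement~2, $Y^+(T)\to e_2$.
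So the entire function $Y^-(T)$ tends to $e_1$ in $-\ol\Omega$ as well as in
$\ol\Omega$, and it is constant.
\end{proof}

\begin{proof}[Proof of Statement $4$]
We derive a Marchenko equation in $t$. Lemma~\ref{l:alg}(c) gives
$\varrho\in\cW_\beta$ such that $Z=p^-+\varrho p^+$ is regular on $-\ol\Omega$ and
tends to $e_1$ there. Let $f$ be the density of $\varrho$, and let $\varrho^t$ have
the density $f(t+\cdot)$. On $\Sigma$,
\[
Y^-+\varrho^tY^+=\ee^{\ii\zeta t/2}\varphi Z
-\Bigl(\sum_{j=0}^2(\ii k)^j\int_0^t\ee^{\ii\zeta(t-\tau)}f_j(\tau)\dd\tau\Bigr)Y^+ .
\]
By \eqref{phi} and Statement~2, the matrix $Y=(Y^-,Y^+)$ has the following property:
\begin{equation}\label{prop}
Y(I+\varrho^t\sigma_-)\ \text{ is regular on $-\ol\Omega$ and tends to $I$ as
$k\to\infty$.}
\end{equation}

Apply Lemma~\ref{l:est}, with $t,\beta$ in place of $x,\alpha$, to $f$ and the
matrix $\cK$ of Lemma~\ref{l:alg}(a). For $t\ge t_0$, with $t_0$ large, it gives
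densities $L_1(t,\cdot),L_2(t,\cdot)$ of the entries of some
$\tilde Y^--e_1\in\cW_\beta$. By Lemma~\ref{l:alg}(b), the matrix $\tilde Y$ also
has property \eqref{prop}.

By \eqref{prop} and \eqref{sym}, $\det\tilde Y$ extends from $\Sigma$ to both
$-\ol\Omega$ and $\ol\Omega$, with limit $1$. So $\det\tilde Y=1$. In the same way
$Y\tilde Y^{-1}$ extends to an entire function with limit $I$. Hence
$Y^-=\tilde Y^-$ for $t\ge t_0$. Since $\|L_j(t,\cdot)\|_1\to0$, we get
$Y^-(t,k)\to e_1$.

By \eqref{exp}, the coefficients of the expansion of $Y_j^-$ at $k=\infty$, apart
from the constant term, are constant multiples of the entries of
$\partial_y^mL_j(t,0)$. By Lemma~\ref{l:est}, those of $Y_1^-$ are bounded with all
derivatives, and those of $Y_2^-$ lie with all derivatives in
$L^1_\beta(t_0,\infty)$. The coefficients of $Y_2^-/Y_1^-$ then have the latter
property too.

By \eqref{low} and C, for large $k\in\Omega_-$ this quotient is the value at $x=0$
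of $w=\psi_2^-/\psi_1^-$. The $x$-equation gives $w_x=2\ii kw+\lambda q-qw^2$,
whence
\[
w\big|_{x=0}=-\frac{\lambda v}{2\ii k}-\frac{\lambda v_1}{(2\ii k)^2}
+\frac{v^3-\lambda v_2}{(2\ii k)^3}+\ord(k^{-4}).
\]
As $v,v_1,v_2$ are smooth on $\R_+$, they belong to $\cB_\beta$.
\end{proof}

This completes the proof of Theorem~\ref{t1}.

\section{The spectral function $c(k)$ in the Schwartz case}

In this section $\varepsilon=1$ and $T=\alpha=\beta=\infty$.

A function belongs to $\cF_\infty$ if and only if it is analytic in $\C_-$, smooth
on $\ol\C_-$, and has a termwise differentiable expansion in $k^{-1},k^{-2},\dots$.
For the ``if'' part, subtract a combination of the $(k-\ii)^{-n}$ with the same
first $N$ terms and invert the Fourier transform of the remainder.

It follows that $F\in\cW_\infty$ if and only if $F$ is analytic in $\Omega$, smooth
on each closed sector, and has a Taylor series at $0$ and a differentiable expansion
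in $k^{-1},k^{-2},\dots$ common to the three sectors. Indeed, subtracting Taylor
polynomials of high order in \eqref{comp} shows that the components are then smooth
at $\zeta=0$.

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $q\in\cQ$. By A--C, $p^-=\delta s^-$ on $\ol\Omega_-$, where $\delta$ is
regular, symmetric, zero-free, and tends to $1$. So $p^+(k)=\delta(-k)s^+(k)$ on
$\ol\Omega_1\cup\ol\Omega_3$. The relation $\det(p^-,p^+)=1$ now reads
\[
|\delta|=1\ \text{ on }\R,\qquad d(k)\delta(-k)=1\ \text{ on }\partial\Omega_2 .
\]
Thus $1/\delta(-k)$ continues $d$ to a regular function on $\ol\C_+$ that is
unimodular on $\R$, tends to $1$, and vanishes only in $\Omega_2$. Such a function
is a finite Blaschke product. It is symmetric, so $d(k)d(-k)=1$ and $\delta=d$.

The vectors $X,s^+$ form a basis and $p^-\neq0$. Hence $\det(X,p^-)\ne0$ at the
zeros of $d$, which are therefore exactly the poles of $h$, with the same orders.
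This gives (i). Since $p^-\in e_1+\cW_\infty$, the function $p^-/d$ has in
$\ol\Omega_2$ the same series at $0$ and $\infty$ as $s^-$. So $h=\det(X,p^-/d)$ has
the series of $\det(X,s^-)=-\hat H_0$, which is (ii). Property (iii) and uniqueness
follow from Theorem~\ref{t1}.

If $d(z)=0$ with $z\in\Omega_2$, then by \eqref{evol} $\psi^+(0,t,z)$ is a constant
multiple of $\ee^{-\ii\zeta t}Y^-(t,z)$, and tends to $0$ as $t\to\infty$. For
$\lambda=1$ this contradicts \eqref{a1}. (For the nonlinear Schr\"odinger equation
the absence of such zeros is proved in \cite{L2}.)

Conversely, let $h$ satisfy (i)--(iii), and let $d$ be the Blaschke product formed
with its poles. Put
\[
p^-=d\,(X+hs^+)\ \text{ on }\ol\Omega_2,\qquad p^-=d\,s^-\ \text{ on }\ol\Omega_- .
\]
The poles of $d$ lie in $\Omega_5$, so $p^-$ is analytic in $\Omega$. It is
symmetric and does not vanish. By (ii) and \eqref{X} it belongs to $e_1+\cW_\infty$.
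On $\R$ and on $\partial\Omega_2$ we have $\det(p^-,p^+)=d(k)d(-k)=1$. This
determinant is even in $k$, so it equals $1$ on $\Sigma$. Thus B and C hold, and
\eqref{h} returns the given $h$. Theorem~\ref{t1} provides $q$.
\end{proof}

\begin{rem*}
For $\lambda=-1$, every $s^-$ satisfying A, and hence every real $u\in\cS(\R_+)$,
occurs together with every finite symmetric collection of poles and principal parts
of $h$ in $\Omega_2$. The sum of these principal parts is $\hat f$ for some real
$f\in\cS(\R_+)$. Every sequence is the moment sequence of a Schwartz function
supported in a half-line \cite{Du}. So $H_0+f$ has a real extension $F\in\cS(\R)$
with all moments zero, and $h=\hat f+\int_{-\infty}^0F\ee^{-\ii kx}\dd x$ satisfies
(i) and (ii). For example, $a=k/(k+\ii)$, $b=\ii/(k+\ii)$ satisfy A. Here $r$ has a
pole at $k=0$, so these data lie outside the class of \cite{BK}.
\end{rem*}

\begin{proof}[Proof of Theorem~\ref{t3}]
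By Theorem~\ref{t2}, $c\in\mathcal C$ is admissible exactly when D holds for
\[
H(x,t)=\frac1{2\pi}\int_{\partial\Omega_2}c(k)\ee^{\ii kx+\ii\zeta t}\dd k .
\]
The norm in D is at most $\|H(\cdot,t)\|_1$, and
\begin{equation}\label{maj}
|H(x,t)|\le\frac1{2\pi}\int_{\partial\Omega_2}|c(k)|\,\ee^{-\sqrt3|k|x/2}\,|\mathrm dk|.
\end{equation}
The right-hand side is integrable in $x$, because $c/k$ is integrable.

(a) The kernel $H$ is linear in $c$, so D holds for $Mc$ with small $M$. If it held
for arbitrarily large $M$, then $H=0$. In that case $c$ would be the spectral
function of $q=0$, that is, $c=0$.

(b) Let $c_n=c\,\bigl((\zeta+\ii)/(\zeta-\ii)\bigr)^n$. Then $c_n\in\mathcal C$ and
$|c_n|=|c|$ on $\partial\Omega_2$. For fixed $x$ its kernel has the form
\[
H_n(x,t)=\int_\R A(x,\zeta)\ee^{\ii(\zeta t+n\theta(\zeta))}\dd\zeta,\qquad
\theta=2\operatorname{arccot}\zeta,\quad A(x,\cdot)\in L^1(\R).
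\]
We have $\theta''\ne0$ for $\zeta\ne0$. By van der Corput's lemma, the integral of
the exponential over a compact interval not containing $0$ is $\ord(n^{-1/2})$,
uniformly in $t$. Approximating $A(x,\cdot)$ in $L^1$ by step functions, we get
$\sup_t|H_n(x,t)|\to0$. The majorant \eqref{maj} does not depend on $n$, so
$\sup_t\|H_n(\cdot,t)\|_1\to0$. Hence $c_n$ is admissible for large $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFS} A.~Boutet de Monvel, A.S.~Fokas, D.~Shepelsky,
The mKdV equation on the half-line,
\emph{J. Inst. Math. Jussieu} \textbf{3} (2004), 139--164.

\bibitem{BK} A.~Boutet de Monvel, V.~Kotlyarov,
Characteristic properties of the scattering data for the mKdV equation on the
half-line, \emph{Comm. Math. Phys.} \textbf{253} (2005), 51--79;
arXiv:math/0307191.

\bibitem{BS} A.~Boutet de Monvel, D.~Shepelsky,
The modified KdV equation on a finite interval,
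\emph{C. R. Acad. Sci. Paris, Ser. I} \textbf{337} (2003), 517--522.

\bibitem{Du} A.J.~Dur\'an,
The Stieltjes moments problem for rapidly decreasing functions,
\emph{Proc. Amer. Math. Soc.} \textbf{107} (1989), 731--741.

\bibitem{EG} R.L.~Ellis, I.~Gohberg,
Orthogonal systems related to infinite Hankel matrices,
\emph{J. Funct. Anal.} \textbf{109} (1992), 155--198.

\bibitem{FT} L.D.~Faddeev, L.A.~Takhtajan,
\emph{Hamiltonian Methods in the Theory of Solitons}, Springer, 1987.

\bibitem{F} A.S.~Fokas,
A unified transform method for solving linear and certain nonlinear PDEs,
\emph{Proc. Roy. Soc. London A} \textbf{453} (1997), 1411--1443.

\bibitem{FIS} A.S.~Fokas, A.R.~Its, L.-Y.~Sung,
The nonlinear Schr\"odinger equation on the half-line,
\emph{Nonlinearity} \textbf{18} (2005), 1771--1822.

\bibitem{GRS} I.~Gelfand, D.~Raikov, G.~Shilov,
\emph{Commutative Normed Rings}, Chelsea, 1964.

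\bibitem{HKS} S.~ter Horst, M.A.~Kaashoek, F.~van Schagen,
The twofold Ellis--Gohberg inverse problem in an abstract setting and applications,
arXiv:1804.08520.

\bibitem{L1} J.~Lenells,
Nonlinear Fourier transforms and the mKdV equation in the quarter plane,
\emph{Stud. Appl. Math.} \textbf{136} (2016), 3--63; arXiv:1501.05285.

\bibitem{L2} J.~Lenells,
Absence of solitons for the defocusing NLS equation on the half-line,
arXiv:1412.3495.

\bibitem{ZS} V.E.~Zakharov, A.B.~Shabat,
A scheme for integrating the nonlinear equations of mathematical physics by the
method of the inverse scattering problem.~I,
\emph{Funct. Anal. Appl.} \textbf{8} (1974), 226--235.

\bibitem{Z} X.~Zhou,
Direct and inverse scattering transforms with arbitrary spectral singularities,
\emph{Comm. Pure Appl. Math.} \textbf{42} (1989), 895--938.

\end{thebibliography}
\end{document}
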